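# A short proof of the double dimer formula for super λ-lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Musiker, Ovenhouse and Zhang expressed the super λ-lengths of a polygon, and certain μ-invariants, as sums over double dimer covers of a snake graph. We give a short proof of both formulas from the definitions. The snake graph is cut into one three-edge layer per triangle, and a double dimer cover takes two edges from each layer. The six possible choices are the six terms in the equations of one flip.

## 1. Introduction

Penner and Zeitlin [PZ] introduced super λ-lengths, μ-invariants and their Ptolemy relations. Musiker, Ovenhouse and Zhang [MOZ2, Theorem 6.2] proved the double dimer formulas, extending the dimer formula of Musiker and Schiffler [MS]. I know of three routes to their result.

1. The original proof [MOZ2, §§5–6] is a simultaneous induction on the two formulas. It uses four bijection lemmas and a parity lemma, and each step reaches back through a whole fan of the triangulation. It splits into cases by parity and by the side of the last fan centre, and one case is written out.
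2. The λ-length formula also follows from the super $T$-path formula of [MOZ1] through two bijections [MOZ2, §7].
3. In [MOZ3] the authors construct a flat $\mathrm{OSp}(1|2)$-connection. They identify all nine holonomy entries, first geometrically and then as double dimer sums. This gives more, with a longer argument.

The formula is applied and extended in [CFGS] and [Mu].

**What is new.** The contribution is the proof in §3, which rests on three observations.

- With its vertices named suitably, every layer of the snake graph is the same labelled path. So fans, staircases, right/up words and parity play no role.
- The odd weights, defined through cycles, are weights of single edges. So the induction needs no cycle bookkeeping and no toggling operators.
- If the diagonals are flipped in the right direction, no remaining diagonal is ever reversed, and the Ptolemy relation with a minus sign is never needed.

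What remains is one six-row table, which proves both formulas in all cases. No earlier expansion formula and no lemma of [MOZ2] is used. In §4 we match our statement with the original one and settle a convention on which the μ-invariant formula depends.

**Borrowed ideas.** Carrying a normalized μ-invariant through an induction on flips comes from [MOZ1, MOZ2]. Cutting a snake graph along its tile diagonals is used for ordinary dimers by Musiker and Williams [MW, §5]. Three-state transfer matrices for double dimers appear in [MOZ3, MOSZ].

## 2. Definitions and statement

### Flips

Each edge $uv$ of a triangulated polygon carries an even variable $\lambda_{uv}$, and each triangle carries an odd variable, its μ-invariant. Even elements are central and odd elements anticommute. The initial λ-lengths are positive, and all square roots have positive constant term. The diagonals are oriented.

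Let a diagonal $p\to q$ have the triangle $pqw$ on its left, with μ-invariant $\theta$, and the triangle $pqs$ on its right, with μ-invariant $\sigma$. Put

$$a=\lambda_{pw},\quad b=\lambda_{qw},\quad c=\lambda_{sq},\quad d=\lambda_{sp},\quad e=\lambda_{pq},\quad f=\lambda_{sw}. \tag{1}$$

The *flip* replaces $p\to q$ by $s\to w$ and reverses the side $qw$. The new λ-length $f$, and the μ-invariants $\theta'$ of $spw$ and $\sigma'$ of $sqw$, are defined by

$$ef=ac+bd+\sqrt{abcd}\,\sigma\theta,\qquad
\theta'=\frac{\sqrt{bd}\,\theta+\sqrt{ac}\,\sigma}{\sqrt{ac+bd}},\qquad
\sigma'=\frac{\sqrt{bd}\,\sigma-\sqrt{ac}\,\theta}{\sqrt{ac+bd}}. \tag{2}$$

Since $\sigma\theta$ annihilates both numerators, both denominators may be replaced by $\sqrt{ef}$.

The λ-length of an arc does not depend on the flips used to reach it ([PZ]; [MOZ1, Appendix A]). As in [MOZ2], this is needed only for the notation $\lambda_{uv}$ to make sense. The sign of a μ-invariant depends on the flips, so we will specify them.

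### The triangulation

Let the arc $st$ cross all the diagonals $x_1,\dots,x_n$, where $n\ge1$, in this order from $s$ at the bottom to $t$ at the top. Call the triangles $\Delta_0,\dots,\Delta_n$, so that $x_k$ separates $\Delta_{k-1}$ from $\Delta_k$. Let $\theta_k$ be the μ-invariant of $\Delta_k$.

For $1\le k\le n$, name the vertices of $\Delta_k$ so that

$$x_k=p_kq_k,\qquad x_{k+1}=p_kw_k .$$

For $k=n$ this means that $w_n=t$, that $p_n$ is either endpoint of $x_n$, and that $x_{n+1}$ denotes the boundary side $p_nt$. Put $N_k=\lambda_{x_1}\cdots\lambda_{x_{k-1}}$, so that $N_1=1$ and $N_{n+1}=\operatorname{cross}(st)$.

**Orient each $x_k$ as $p_k\to q_k$.** Define

$$X\circ\theta_k=\begin{cases}X\theta_k&\text{if $\Delta_k$ is on the left of the arrow } x_k,\\ \theta_kX&\text{if $\Delta_k$ is on its right.}\end{cases}$$

For $i_1<\dots<i_m$, the product of $\theta_{i_1},\dots,\theta_{i_m}$ in *positive order* is $(\cdots(\theta_{i_1}\circ\theta_{i_2})\cdots)\circ\theta_{i_m}$. When $p_n=p_{n-1}$, these are the default orientation and positive order of [MOZ2]; see §4.

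### The snake graph

The tile $T_k$ is a unit square copy of the quadrilateral $\Delta_{k-1}\cup\Delta_k$, with its sides labelled by their λ-lengths. The half $\Delta_{k-1}$, with $\theta_{k-1}$, is at the bottom left. The half $\Delta_k$, with $\theta_k$, is at the top right. The copy preserves orientation for odd $k$ and reverses it for even $k$.

The snake graph $G$ is formed by attaching each $T_{k+1}$ above or to the right of $T_k$, along their copies of the side $q_kw_k$. The tile diagonals are not edges of $G$. For $1\le k\le n$, let $y_k$ be the side $q_kw_k$ of $T_k$.

A *double dimer cover* is a multiset of edges covering each vertex exactly twice. Let $D(G)$ be the set of these. The edges used exactly once by $M\in D(G)$ form disjoint cycles. The weight $\operatorname{wt}(M)$ is the product of

- the square roots of the labels of the edges of $M$, with multiplicity, and
- the odd variables in the bottom-left and top-right corners of all its cycles, in positive order.

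For a monomial $m$ written in positive order, $m^*$ is obtained by deleting $\theta_n$ if it is present, and otherwise inserting it in its place in the positive order.

**Theorem** (Musiker–Ovenhouse–Zhang). *Write $p=p_n$ and $q=q_n$. Let $\varphi$ be the μ-invariant of the triangle $spt$ obtained by flipping $x_1,\dots,x_n$ in order. Then*

$$\lambda_{st}=\frac1{\operatorname{cross}(st)}\sum_{M\in D(G)}\operatorname{wt}(M), \tag{a}$$

$$\sqrt{\lambda_{sp}\lambda_{st}}\;\varphi=\frac1{\operatorname{cross}(st)}\sqrt{\frac{\lambda_{pq}}{\lambda_{qt}}}\sum_{M\in D(G),\ y_n\in M}\operatorname{wt}(M)^*. \tag{b}$$

## 3. Proof

### Step 1. All layers look alike

Put the bottom-left corner of $G$ at the origin, and say that the point $(i,j)$ has *level* $i+j$. *Layer* $k$ is the set of edges between levels $k$ and $k+1$.

Name each corner of a tile after the polygon vertex it copies. Gluing respects these names, because in both $T_k$ and $T_{k+1}$ the common side has $q_k$ on level $k$ and $w_k$ on level $k+1$. Thus level $0$ is $\{s\}$ and level $n+1$ is $\{t\}$. For $1\le k\le n$, level $k$ consists of the two ends of the diagonal $x_k$ of $T_k$.

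Layer $0$ consists of the two edges at $s$. For $1\le k<n$, layer $k$ consists of the top and right sides of $T_k$ and the bottom and left sides of $T_{k+1}$, two of which coincide. So it is the following path, labelled by the sides of $\Delta_k$ as in (1), with middle edge $y_k$:

```
level k+1:    w_k     p_k
               | \     |
             a |  \ b  | e
               |   \   |
               |    \  |
level k:      p_k     q_k
```

Layer $n$ lacks only the edge $e$. Add it as a pendant edge, from $q_n$ to a new vertex $p_n$ on level $n+1$, and call the resulting graph $\widehat G$. The picture now holds for all $1\le k\le n$.

### Step 2. The weight is local

Let $y_0$ be either edge at $s$. Then for $0\le k\le n$, the tiles containing $y_k$ are those of $T_k,T_{k+1}$ that exist.

Only consecutive tiles share a side, so any cycle of $G$ encloses a run of tiles $T_i,\dots,T_j$. Its corner variables are $\theta_{i-1}$ and $\theta_j$. An edge lies on the cycle when exactly one enclosed tile contains it, so the edges $y_k$ on the cycle are $y_{i-1}$ and $y_j$. Hence, for $M\in D(G)$,

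$$\operatorname{wt}(M)=\prod_{uv\in M}\sqrt{\lambda_{uv}}\ \cdot\prod_{k:\ y_k\text{ occurs exactly once in }M}\theta_k, \tag{3}$$

with the last product in positive order. We use (3) to define the weight of any multiset of edges of $\widehat G$.

### Step 3. All flips look alike

Flip $x_1,\dots,x_n$ in order. After $k-1$ flips there is a triangle with apex $s$ and base $x_k$. Call its μ-invariant $\sigma_k$, so that $\sigma_1=\theta_0$ and $\sigma_{n+1}=\varphi$.

Flipping $p_k\to q_k$ reverses only a side at $q_k$, and no later diagonal ends at $q_k$. So each $x_k$ still points from $p_k$ to $q_k$ when its turn comes. Using the notation (1) for the quadrilateral on $s,p_k,q_k,w_k$, we obtain

$$ef=ac+bd+\sqrt{abcd}\;\sigma_k\circ\theta_k,\qquad
\sqrt{ef}\,\sigma_{k+1}=\sqrt{bd}\,\theta_k+\sqrt{ac}\,\sigma_k. \tag{4}$$

Indeed, if $\Delta_k$ is on the left of the arrow, this is (2). Otherwise apply (2) with $s$ and $w$ exchanged. This exchanges $a\leftrightarrow d$, $b\leftrightarrow c$ and $\sigma\leftrightarrow\theta$, which reverses the product $\sigma\theta$ and leaves the formula for $\theta'$ unchanged.

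### Step 4. Adding a layer is a flip

For $1\le k\le n+1$, a *$k$-cover* is a multiset of edges from layers $0,\dots,k-1$ of $\widehat G$ that covers each vertex below level $k$ exactly twice. It has two edges in layer $0$. It then has two in each later layer, since each intermediate level needs four edge ends and receives two from below.

The *state* of a $k$-cover is the unordered pair formed by its two edge ends on level $k$. Let $Z_k(uv)$ be the total weight of the $k$-covers with state $uv$, where $u=v$ is allowed.

**Claim.** *If $u$ is either endpoint of $x_k$ and $v$ is the other, then*

$$Z_k(uu)=N_k\,\lambda_{su},\qquad Z_k(uv)=N_k\sqrt{\lambda_{su}\lambda_{sv}}\;\sigma_k .$$

For $k=1$ this is (3). Assume it for some $k\le n$, and drop the subscript $k$ from $p,q,w,\sigma,\theta$. The hypothesis reads

$$Z_k(pp)=N_k\,d,\qquad Z_k(pq)=N_k\sqrt{cd}\,\sigma,\qquad Z_k(qq)=N_k\,c .$$

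A $(k+1)$-cover consists of two edges of layer $k$, together with any $k$-cover whose state completes their lower ends to $\{p,p,q,q\}$. By (3), the two edges multiply the weight by the square roots of their labels. They also apply $\circ\,\theta$ if exactly one of them is the middle edge $b$. There are six choices.

| edges | lower ends | old state | new state | total weight divided by $N_k$ |
|---|---|---|---|---|
| $e,e$ | $qq$ | $pp$ | $pp$ | $e\cdot d$ |
| $e,b$ | $qq$ | $pp$ | $pw$ | $\sqrt{eb}\cdot d\,\theta$ |
| $e,a$ | $pq$ | $pq$ | $pw$ | $\sqrt{ea}\cdot\sqrt{cd}\,\sigma$ |
| $a,a$ | $pp$ | $qq$ | $ww$ | $a\cdot c$ |
| $b,b$ | $qq$ | $pp$ | $ww$ | $b\cdot d$ |
| $a,b$ | $pq$ | $pq$ | $ww$ | $\sqrt{ab}\cdot\sqrt{cd}\;\sigma\circ\theta$ |

In the second row, $d\circ\theta=d\,\theta$ because $d$ is even. Add the rows with the same new state and apply (4):

$$\begin{aligned}
Z_{k+1}(pp)&=N_k\,e\,d,\\
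Z_{k+1}(pw)&=N_k\sqrt{ed}\,\bigl(\sqrt{bd}\,\theta+\sqrt{ac}\,\sigma\bigr)=N_k\,e\sqrt{df}\,\sigma_{k+1},\\
Z_{k+1}(ww)&=N_k\bigl(ac+bd+\sqrt{abcd}\;\sigma\circ\theta\bigr)=N_k\,e\,f .
\end{aligned}$$

Since $N_{k+1}=N_ke$, $d=\lambda_{sp}$ and $f=\lambda_{sw}$, the Claim follows.

### Step 5. The two formulas

Take $k=n+1$ in the Claim, and write $p=p_n$, $q=q_n$.

The $(n+1)$-covers with state $tt$ are exactly the elements of $D(G)$. This gives (a).

The $(n+1)$-covers with state $pt$ are those that use the pendant edge once. They arise bijectively from the covers $M\in D(G)$ containing $y_n$, by replacing one copy of $y_n$ with the pendant edge, which has the same lower end. The multiplicity of $y_n$ drops from $2$ to $1$ or from $1$ to $0$. By (3), the new weight is therefore $\sqrt{\lambda_{pq}/\lambda_{qt}}\,\operatorname{wt}(M)^*$. This gives (b). ∎

## 4. Comparison with the original statement

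This section only translates conventions; §3 does not depend on it. The vertices $i,j,k,l$ of [MOZ2, Theorem 6.2] are our $s,p_n,t,q_n$, and the triangles there are numbered from $1$. There $j$ is the top-most fan centre and lies on the left. This is our choice $p_n=p_{n-1}$ (no condition if $n=1$), with $p_n$ on the left.

**The sum in (b).** When $p_n$ is on the left, $y_n=q_nt$ is the top side of $T_n$ for even $n$ and the right side for odd $n$. So the sum runs over the set called $D_t(G)$ in [MOZ2] when the number of triangles is odd, and over $D_r(G)$ when it is even, as stated there.

**Default orientation.** The fan centres are the distinct vertices among $p_{n-1},\dots,p_1$. Number them $c_1,c_2,\dots$ starting from $t$. The default orientation directs a diagonal inside a fan away from its centre, and a diagonal between two fans as $c_i\to c_{i+1}$. In the first case the centre on $x_k$ is $p_k$. In the second, $c_i=p_k$ and $c_{i+1}=p_{k-1}$. Either way $x_k$ points away from $p_k$, as in §2.

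**Positive order.** Read from $t$, [MOZ2, Definition 2.4] puts $\theta_k$ before all of $\theta_0,\dots,\theta_{k-1}$ if $\Delta_k$ is on the right of $x_k$, and after them otherwise. This is our operation $\circ$.

**Other orientations.** Reversing the three sides of a triangle and negating its μ-invariant is a change of coordinates. It preserves all λ-lengths and changes μ-invariants only by signs [MOZ1, §4]. Given any orientation, apply this move to $\Delta_k$, for $k=1,\dots,n$ in turn, whenever $x_k$ points the wrong way. The result is our orientation. So, as in [MOZ2, §2], the expansions for any other orientation follow by negating some of the $\theta_k$.

**Numbering from the other end.** The fan centres can also be numbered from $s$, and [MOZ2] uses both directions. Its §3 starts the arc at the bottom. Its proof of Theorem 6.2 takes the top variable to be first or last in the positive order, as we do.

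Formula (a) holds verbatim for both numberings. Exchanging the names $s$ and $t$ only rotates the labelled snake graph by a half turn, and possibly reflects it.

Formula (b) requires the numbering from $t$. For example, take the zigzag hexagon with $p_1$ on the right, $p_2=p_3$ on the left, and all initial λ-lengths equal to $1$. Then (4) gives

$$\sqrt{\lambda_{sp_3}\lambda_{st}}\;\varphi=\theta_0+\theta_1+(2+\theta_1\theta_0)(\theta_2+\theta_3).$$

Numbering from $s$ reverses $x_2$. The second flip then uses the formula for $\sigma'$ in (2), and the result is

$$-\theta_0-\theta_1+(2+\theta_1\theta_0)(\theta_2+\theta_3).$$

Its linear terms have mixed signs, so no ordering and no overall sign makes it positive. In general, the two default orientations differ exactly on the diagonals between fans. The correct formula for the numbering from $s$ is therefore obtained from (b), up to the overall sign of $\varphi$, by negating the odd variables in every second fan.
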